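# Lamplighter groups, bireversible automata and flows on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which wreath products $A\wr H$, with $A$ nontrivial and $H$ infinite, are generated by bireversible automata. It is necessary that $A$ be finite abelian and that $H$ have a bireversible action that is faithful on the vertex groups of some splitting over finite subgroups. These conditions are sufficient if $H$ is virtually free, or if no nonzero element of $A$ is fixed by all automorphisms of $A$. For general $H$, this restriction on $A$ is sharp.

## 1. Introduction

Lamplighter groups entered the theory of automaton groups when Grigorchuk and Żuk [GZ] generated $\mathbb Z/2\mathbb Z\wr\mathbb Z$ by a two-state automaton and used it for spectral computations. Silva and Steinberg [SiS] later obtained $A\wr\mathbb Z$ for every finite abelian group $A$ by means of power series.

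Call a group *bireversible* if some bireversible automaton generates it. Such groups are tied to commensurators of free groups [MNS] and to square complexes [GM], and few families of them are known. They include free groups [GM, VV], some groups with property (T) [GM], and the affine arithmetic groups of Caprace and Vast [CV]. Infinite virtually nilpotent groups are not bireversible [Kl], and Francoeur [F2] has excluded several other families.

The first bireversible lamplighter group, $\mathbb Z/3\mathbb Z\wr\mathbb Z$, is due to Bondarenko, D'Angeli and Rodaro [BDR]. Using rational series over finite rings, Skipper and Steinberg [SkS] proved that $A\wr\mathbb Z$ is bireversible whenever no cyclic summand of the Sylow $2$-subgroup of the finite abelian group $A$ has multiplicity one. Francoeur [F1] removed the condition on the Sylow subgroup. Wreath products over other groups have been given self-similar actions in [BS, DSS], without regard to bireversibility.

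Here we replace $\mathbb Z$ by an arbitrary infinite group $H$. We call $H$ *piecewise bireversible* if it is the fundamental group of a finite graph of groups with finite edge groups and has a bireversible action, in the sense of Section 2, that is faithful on each vertex group. Bireversible groups and finitely generated virtually free groups have this property. A one-ended group has it only if it is bireversible. We call a finite abelian group *exceptional* if some nonzero element is fixed by all its automorphisms. This happens exactly when the *largest* cyclic summand of its Sylow $2$-subgroup has multiplicity one. So none of the groups allowed in [SkS] is exceptional, and neither is $\mathbb Z/2\mathbb Z\oplus(\mathbb Z/4\mathbb Z)^2$.

Our main result, for $A$ nontrivial and $H$ infinite, has three parts.

1. *If $A\wr H$ is bireversible, then $A$ is finite abelian and $H$ is piecewise bireversible* (Theorem 4.5).
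2. *The converse holds if $A$ is not exceptional, and it holds for all $A$ if $H$ is virtually free* (Theorem 3.4).
3. *For every exceptional $A$, the converse fails when $H$ is the direct square of the free group of rank three* (Theorem 5.4 and Corollary 5.5).

The case $H=\mathbb Z$ of (2) recovers the bireversibility results of [SkS] and [F1], although with larger automata. For each non-exceptional $A$ we obtain a complete description of the admissible groups $H$. We do not obtain one when $A$ is exceptional and $H$ is not virtually free, but we show that both outcomes occur there. For instance, all iterated lamplighter groups $A_k\wr(\cdots\wr(A_1\wr\mathbb Z))$ with $A_i$ finite abelian are bireversible.

Section 2 translates bireversibility into a statement about Cayley graphs and recalls structure trees. Section 3 constructs the automata, with flows on a tree taking the place of division by $1-t$. Section 4 proves the necessary conditions, and Section 5 treats exceptional groups. We close with examples.

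## 2. Automata

Our automata act on the right. An automaton with finite state set $Q$ and finite alphabet $X$ assigns to $q\in Q$ and $x\in X$ an output $xq\in X$ and a next state $q|_x\in Q$. It is *invertible* if each map $x\mapsto xq$ is bijective. The rule $(xw)q=(xq)(w\,q|_x)$ then makes the states into permutations of $X^*$, which generate the group of the automaton. It is *reversible* if each map $q\mapsto q|_x$ is bijective, and *bireversible* if it is invertible and both it and its inverse are reversible.

We need to allow unfaithful actions. Generating sets of groups will be finite and symmetric and will contain $1$. A *bireversible action* of a group $G$ consists of a nonempty finite right $G$-set $X$ and maps $\theta_x\colon G\to G$, $g\mapsto g|_x$, for $x\in X$, such that:

- **(B1)** $(gh)|_x=g|_x\,h|_{xg}$;
- **(B2)** each $\theta_x$ is injective;
- **(B3)** some generating set $Q$ satisfies $\theta_x(Q)\subseteq Q$ for all $x$.

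Then $G$ acts on $X^*$ by the rule above. The *kernel* means the kernel of this action. We write $G_X$ for the kernel of the action on $X$.

**Lemma 2.1.** *A group is bireversible if and only if it has a bireversible action with trivial kernel.*

*Proof.* Given such an action, the automaton with state set $Q$ generates $G$. It is reversible by (B2), and it is isomorphic to its inverse via $q\mapsto q^{-1}$.

Conversely, the union of a bireversible automaton, its inverse and an identity state is reversible. Hence each letter permutes the words of any given length in these states. So $\theta_x$ maps every ball of the group onto itself and is injective. ∎

Let $\Gamma(G,Q)$ be the Cayley graph in which distinct $g,g'$ are adjacent when $g^{-1}g'\in Q$, and let $|g|$ denote word length. We view $G$ as a subgroup of $\operatorname{Aut}\Gamma(G,Q)$ by left multiplication. An injective map $\theta\colon G\to G$ with $\theta(gQ)\subseteq\theta(g)Q$ for all $g$ is an automorphism, because these inclusions must be equalities and the graph is connected.

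Call an automorphism $\theta$ *periodic* if $\theta G'\theta^{-1}\le G$ for some finite index subgroup $G'\le G$. Then $\theta G'\theta^{-1}$ has finitely many orbits, so it too has finite index. Thus the periodic automorphisms form the commensurator of $G$. The next proposition is a form of the correspondence in [MNS] and [F2].

**Proposition 2.2.**

1. *In a bireversible action, each $\theta_x$ is a periodic automorphism of $\Gamma(G,Q)$ fixing $1$, and $\theta_xg\theta_x^{-1}=g|_x$ for $g\in G_X$. The kernel is the largest subgroup of $G_X$ that every $\theta_x$ maps into itself.*
2. *Let $\Lambda$ be generated by $G$ and finitely many periodic automorphisms of $\Gamma(G,Q)$, and let $G'\le G$ have finite index. Then $G$ has a bireversible action whose kernel lies in $G'$ and is normal in $\Lambda$.*

*Proof.* Condition (B1) reads $\theta_x\circ g=g|_x\circ\theta_{xg}$. An element acts trivially on $X^*$ exactly when all its iterated states lie in $G_X$. Together with (B2) and (B3), this gives (1).

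For (2), let $\mathcal P$ consist of the given automorphisms, their inverses and the identity. Shrink $G'$ so that $\theta G'\theta^{-1}\le G$ for all $\theta\in\mathcal P$. Put $X=\mathcal P\times(G'\backslash G)$ and
$$(\theta,G't)g=(\theta,G'tg),\qquad g|_{(\theta,G't)}=\theta(t)^{-1}\theta(tg).\tag{2.1}$$
This does not depend on the representative $t$, and (B1)–(B3) hold. The kernel $M$ is normal in $G$ and lies in $G'$. For $g\in M$ we have $\theta g\theta^{-1}=\theta(1)\,g|_{(\theta,G')}\,\theta(1)^{-1}\in M$. ∎

**Lemma 2.3.** *Let $C\le\operatorname{Aut}\Gamma(G,Q)$ be normalized by $G$, and let $E_C$ be the $C$-orbit of $1$. Then $E_C$ is a subgroup, the $C$-orbits are its left cosets, and $E_CQ\subseteq QE_C$. If $C$ centralizes $\gamma\in G$, then $|g^{-1}\gamma g|=|\gamma|$ for all $g\in E_C$.*

*Proof.* Since $c(g)=g\cdot(g^{-1}cg)(1)$, the orbit of $g$ is $gE_C$. The orbits partition $G$, so $E_C$ is a subgroup. Also $c(1)Q=c(Q)\subseteq QE_C$. For the last claim, if $g=c(1)$ then $c$ sends the pair $(1,\gamma)$ to $(g,\gamma g)$. ∎

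Trees are simplicial, with edges of length one. An action on a tree is *free* if no nontrivial element fixes a point. Formally, a finitely generated group $H$ is *piecewise bireversible* if it has a bireversible action, and an action on a tree with finite edge stabilizers, such that the kernel of the first acts freely on the tree. By Bass–Serre theory this agrees with the definition in the introduction.

For a bireversible group we may take the tree to be a point. A finitely generated virtually free group acts cocompactly and without inversions on a tree with finite vertex stabilizers [KPS]. For such a group we may take $X=H/N$ and $h|_x=h$, where $N$ is a free normal subgroup of finite index. A one-ended group fixes a point in every action on a tree with finite edge stabilizers, so it is piecewise bireversible only if it is bireversible.

We shall need trees on which all automorphisms of a Cayley graph act. A *boundary edge* of a vertex set is an edge with exactly one endpoint in the set.

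**Theorem 2.4** (Dicks and Dunwoody [DD, Theorem II.2.20 and Section II.1]; see also [Du])**.** *Let $\Gamma$ be a connected locally finite graph and let $m\ge1$. There are a tree $T_m$ with an action of $\operatorname{Aut}\Gamma$ and an equivariant map $\nu\colon V\Gamma\to VT_m$ with the following properties. For each oriented edge $e$ of $T_m$, the set $P_e=\{z: e\text{ points towards }\nu(z)\}$ has at most $m$ boundary edges. Every vertex set with at most $m$ boundary edges is a finite Boolean combination of the sets $P_e$.*

We apply this to $\Gamma=\Gamma(H,S)$. Put $v_0=\nu(1)$ and replace $T_m$ by the subtree spanned by $Hv_0$. Each $P_e$ then has a nonempty finite boundary, so edge stabilizers in $H$ are finite. The translates of the paths $[v_0,sv_0]$, $s\in S$, cover $T_m$, so there are finitely many $H$-orbits of edges. Every edge lies on a path $[v_0,hv_0]$, so the stabilizer of $1$ in $\operatorname{Aut}\Gamma$ has finite orbits on edges.

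**Lemma 2.5.** *Let $h\in H$ have infinite order and fix a point of $T_m$. If $P\subseteq H$ has at most $m$ boundary edges, then $\{j\in\mathbb Z:h^j\in P\}$ is finite or cofinite.*

*Proof.* It suffices to treat $P=P_e$. As edge stabilizers are finite, $h$ fixes a vertex $v$. The vertices $h^jv_0$ and $v$ lie on the same side of $e$ unless $h^{-j}e$ lies on $[v,v_0]$. This happens for only finitely many $j$. ∎

For an abelian group $A$, let $A[H]$ be the group of finitely supported functions $b\colon H\to A$, also written $\sum_z b(z)z$, with $(hb)(z)=b(h^{-1}z)$. A *derivation* is a map $d$ with $d(gh)=d(g)+g\,d(h)$.

**Lemma 2.6.**

1. *Suppose $H$ acts on a tree $T'$ with finite edge stabilizers and $H_0\le H$ acts freely on $T'$. Then $H_0$ acts freely on $T_m$ for all large $m$.*
2. *Let $d\colon H'\to A[H]$ be a derivation on a finite index subgroup of $H$. For all large $m$, every $h\in H'$ that fixes a point of $T_m$ satisfies $d(h)\in(h-1)A[H]$.*

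*Proof.* (1) Fix a vertex $v$ of $T'$. For an oriented edge $e$ of $T'$, let $P'_e$ be the set of $z\in H$ such that $e$ points towards $zv$. If $\{z,zs\}$ is a boundary edge of $P'_e$, then $z^{-1}e$ lies on $[v,sv]$. So the number of boundary edges is bounded independently of $e$. Let $m$ exceed this bound. A nontrivial $h\in H_0$ translates along an axis in $T'$. For $e$ on that axis, $\{j:h^j\in P'_e\}$ is neither finite nor cofinite. Now apply Lemma 2.5.

(2) We must show that the values of $d(h)$ sum to zero on each coset $\langle h\rangle t$. If $h$ has finite order $j$, this follows from $(1+h+\dots+h^{j-1})d(h)=d(h^j)=0$.

For the other case, choose an $H'$-equivariant map $r\colon H\to H'$ with $r(1)=1$, and put $f_t(z)=d(r(z))(t)$. For adjacent $z,z'$ we have $r(z')=r(z)g$ with $g$ in a fixed finite set, and
$$f_t(z')-f_t(z)=d(g)\big(r(z)^{-1}t\big).$$
The fibers of $r$ have size $[H:H']$. So the number of edges on which $f_t$ is not constant is bounded independently of $t$. Let $m$ exceed this bound. Lemma 2.5, applied to the finitely many level sets of $f_t$, gives for large $j$
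$$0=f_t(h^j)-f_t(h^{-j})=\sum_{i=-j}^{j-1}d(h)(h^{-i}t).$$
This is the required sum. ∎

## 3. Flows on trees and lamplighter groups

Let $A$ be a nontrivial finite abelian group, $B=A[H]$ and $G=A\wr H=B\rtimes H$. Thus $(b,h)(b',h')=(b+hb',hh')$. For $Y\subseteq H$, let $1_Y$ be the operator on $B$ that restricts a function to $Y$. Endomorphisms of $A$ act on $B$ valuewise. A permutation $\lambda$ of $H$ acts by $(\lambda b)(z)=b(\lambda^{-1}(z))$.

**Lemma 3.1.** *The group $A$ is exceptional if and only if its Sylow $2$-subgroup $A_2$ is nontrivial and has exactly one cyclic summand of maximal order.*

*Proof.* If there is exactly one such summand, of order $2^t$, then $2^{t-1}A_2$ is characteristic of order two. Conversely, let $a\neq0$ be fixed by $\operatorname{Aut}A$. Then $a=-a$, so $a\in A_2=\bigoplus C_i$, with the $C_i$ cyclic. If $i\ne j$ and $|C_i|\le|C_j|$, adding an embedding $C_i\to C_j$ to the identity gives an automorphism, which forces $a_i=0$. So some $C_i$ is larger than all the others. ∎

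We treat two cases together. In each we choose a generating set $S$ of $H$, a group $\Lambda_H$ of periodic automorphisms of $\Gamma(H,S)$, a tree $T$ with base vertex $v_0$, and normal subgroups $H_0\le N$ of $H$.

**Case I: $H$ is piecewise bireversible and $A$ is not exceptional.** Take a bireversible action as in the definition, with generating set $S$ and kernel $H_0$. Put $\Lambda_H=\langle H,\theta_x:x\in X\rangle$. By Lemma 2.6(1), $H_0$ acts freely on some $T=T_m$. Let $N$ be the kernel of the action on $X^\ell$, where $\ell\geq1$ is so large that $N$ meets all edge stabilizers trivially. As $H_0\le N\le H_X$, we have
$$H_0=\bigcap_\theta\theta^{-1}(N),\tag{3.1}$$
where $\theta$ runs over all products of the maps $\theta_x$, including the empty one.

**Case II: $H$ is finitely generated and virtually free.** Take any $S$ and put $\Lambda_H=H$. If $H$ has torsion, let $T$ be a cocompact $H$-tree with finite vertex stabilizers, $v_0$ a vertex with nontrivial stabilizer, and $N$ a free normal subgroup of finite index. Otherwise $H$ is free. Then let $T$ be its Cayley tree, $v_0=1$, and $N$ the subgroup of words of even length. Put $H_0=N$.

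In both cases $\Lambda_H$ acts on $T$ with $\lambda(hv_0)=\lambda(h)v_0$. The group $H_0$ acts freely, and $N$ has finite index and acts freely on unoriented edges. Let $K$ be the stabilizer of $1$ in $\Lambda_H$.

For an edge $e$, let $\rho(e)$ be the distance from its midpoint to $Hv_0$. Consider the edges $e$ whose midpoint is at distance $\rho(e)$ from $v_0$, oriented away from $v_0$. Choose a finite $K$-invariant set $\mathcal E$ of them that represents every $H$-orbit of unoriented edges. In Case II the tree is locally finite and we take all of them. Then
$$\text{in Case II, every unoriented edge has the form }he\text{ with }e\in\mathcal E,\ h\notin N.\tag{3.2}$$
Indeed, if $H$ has torsion we may replace $(h,e)$ by $(hg,g^{-1}e)$, where $g\ne1$ fixes $v_0$. If $H$ is free we take for $h$ the endpoint of odd length.

For $\Omega\subseteq H$, let $[\Omega]$ be the subtree spanned by $\Omega v_0$. Call $\Omega$ *closed* if $h\in\Omega$ whenever $he$ lies in $[\Omega]$ for some $e\in\mathcal E$.

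**Lemma 3.2.** *Every nonempty finite $\Omega\subseteq H$ lies in a least closed set $\overline\Omega$. This set is finite, and $\overline{\lambda\Omega}=\lambda\overline\Omega$ for $\lambda\in\Lambda_H$.*

*Proof.* Adjoin the finitely many elements $h$ demanded by the edges $he$ of $[\Omega]$, and repeat with the new edges. A new edge lies on the path from some $he$ to $hv_0$, so its value of $\rho$ is at most $\rho(he)-1$. Hence the process stops.

For $\lambda\in\Lambda_H$ we have $\lambda\circ h=\lambda(h)\circ k$ with $k\in K$. Thus $\lambda(h\mathcal E)=\lambda(h)\mathcal E$, and $\lambda$ preserves closed sets. ∎

Generate $G$ by $Q=\{(b,s):s\in S,\ \operatorname{supp}b\subseteq\overline{\{1,s\}}\}$. Then $(b,h)^{-1}(b',h')\in Q$ if and only if
$$h^{-1}h'\in S\quad\text{and}\quad\operatorname{supp}(b'-b)\subseteq\overline{\{h,h'\}}.\tag{3.3}$$

Let $C_1$ be the group of $1$-chains of $T$ with coefficients in $A$, viewed as antisymmetric functions on oriented edges. For a vertex $o$, the *flow* of $b\in B$ from $o$ is
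$$f_o(b)=\sum_{z\in H}b(z)\,[o,zv_0]\in C_1.$$
For $e\in\mathcal E$ and $c\in H/N$, put
$$\varepsilon^o_{e,c}(b)=\sum_{n\in N}f_o(1_cb)(ne)\;n\ \in B.$$
If the values of $b$ sum to zero, then $f_o(b)$ does not depend on $o$. Let $G'$ be the kernel of the natural map $G\to A\wr(H/N)$. For $b\in B\cap G'$ we may therefore omit $o$ from $f_o(1_cb)$ and $\varepsilon^o_{e,c}(b)$.

Define three families of maps $G\to G$:
$$\begin{aligned}
\hat\lambda(b,h)&=(\lambda b,\ \lambda(h)) &&(\lambda\in\Lambda_H),\\
D_u(b,h)&=(b+(u-1)1_Nb,\ h)&&(u\in\operatorname{Aut}A),\\
\Theta_{e,c,\kappa}(b,h)&=(b+\kappa\,\varepsilon^{hv_0}_{e,c}(b),\ h)&&(e\in\mathcal E,\ c\in H/N).
\end{aligned}$$
Here $\kappa=1$ if $c\ne N$. If $c=N$, then $\kappa$ ranges over the endomorphisms $1-u$ with $u\in\operatorname{Aut}A$.

**Proposition 3.3.** *These maps are periodic automorphisms of $\Gamma(G,Q)$. They conjugate $b\in B\cap G'$ to $\lambda b$, to $b+(u-1)1_Nb$, and to $b+\kappa\varepsilon_{e,c}(b)$, respectively.*

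*Proof.* The bijections $\hat\lambda$ and $D_u$ preserve (3.3). The first conjugates $(b,h)$ to $(\lambda b,\lambda h\lambda^{-1})$ whenever $\lambda h\lambda^{-1}\in H$. The second conjugates $(b,n)$ to $(b+(u-1)1_Nb,n)$ for $n\in N$.

Now let $\Theta=\Theta_{e,c,\kappa}$. Suppose (3.3) holds, and put $\Omega=\overline{\{h,h'\}}$. The chain
$$f_{h'v_0}(1_cb')-f_{hv_0}(1_cb)=f_{h'v_0}\big(1_c(b'-b)\big)+\Big(\sum_{z\in c}b(z)\Big)[h'v_0,hv_0]$$
is supported in $[\Omega]$. Since $\Omega$ is closed, the images under $\Theta$ again satisfy (3.3).

To prove injectivity, suppose that $b=-\kappa\varepsilon^o_{e,c}(b)$ with $b\neq0$. Then $\operatorname{supp}b\subseteq N$. If $c\ne N$, this gives $1_cb=0$ and hence $b=0$. So $c=N$ and $\kappa=1-u$.

Call $z\in\operatorname{supp}b$ *extreme* if $d(o,zv_0)$ is maximal. For such a $z$ we have $f_o(b)(ze)\ne0$, so $ze$ lies on $[o,z'v_0]$ for at least one $z'\in\operatorname{supp}b$. Let $p$ be the midpoint of $ze$. For any such $z'$,
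$$d(o,z'v_0)\ \ge\ d(o,p)+\rho(e)\ =\ d(o,p)+d(p,zv_0)\ \ge\ d(o,zv_0),$$
so equality holds throughout. This has two consequences. First, $p$ is the point of $[o,zv_0]$ at distance $\rho(e)$ from $zv_0$. Second, $z'$ is extreme and $p$ is the point of $[o,z'v_0]$ at distance $\rho(e)$ from $z'v_0$.

The first consequence, applied to $z'$, shows that $p$ is also the midpoint of $z'e$. As $N$ acts freely on edges, $z'=z$. So only $z$ contributes to $f_o(b)(ze)$. The path $[o,zv_0]$ crosses $ze$ against its orientation, whence $f_o(b)(ze)=-b(z)$. Thus $b(z)=(1-u)b(z)$, which contradicts $b(z)\ne0$.

So $\Theta$ is an automorphism. For $(b',n)\in G'$ we have $\varepsilon^{no}_{e,c}(b'+nb)=\varepsilon_{e,c}(b')+n\,\varepsilon^o_{e,c}(b)$. Therefore $\Theta$ conjugates $(b',n)$ to $(b'+\kappa\varepsilon_{e,c}(b'),n)$. ∎

To prove faithfulness we use the operators $\varepsilon_{e,c}$ as Fox derivatives [Fo] for the free group $H_0$.

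**Theorem 3.4.** *Let $A$ be a nontrivial finite abelian group and let $H$ be piecewise bireversible. If $A$ is not exceptional, or if $H$ is virtually free, then $A\wr H$ is bireversible.*

*Proof.* The group generated by $G$ and the three families above is finitely generated. Apply Proposition 2.2(2) to it and to $G'$, and suppose the resulting kernel is nontrivial. Since $B$ is its own centralizer in $G$, the kernel meets $B$ in a subgroup $M\ne0$. By Proposition 3.3, $M$ is invariant under $\Lambda_H$ and under the operators
$$(u-1)1_N,\qquad (u-1)\varepsilon_{e,N},\qquad \varepsilon_{e,c}\quad(c\ne N).$$

In Case I we first remove the factors $u-1$. The group $M$ is invariant under each $(u-1)1_{\lambda(N)}$ with $\lambda\in\Lambda_H$. Summing over the cosets of $N$ shows that it is invariant under $u$. So $M$ is a module over the finite ring $R\subseteq\operatorname{End}A$ generated by $\operatorname{Aut}A$. Let $\mathfrak a$ be the additive span of the elements $u-1$, which is an ideal of $R$. Choose a simple $R$-submodule $W\le M$. Evaluation at a suitable point embeds $W$ in $A$. Since $A$ is not exceptional, $\mathfrak aW\ne0$. The image of $R$ in $\operatorname{End}W$ is a simple ring, so some $\alpha\in\mathfrak a$ acts on $W$ as the identity.

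Replace $M$ by its nonzero subgroup $\{b\in M:\alpha b=b\}$. The operators $\lambda$, $1_{\lambda(N)}$ and $\varepsilon_{e,c}$ commute with $\alpha$. Hence the new $M$ is invariant under all of them, including those with $c=N$. By (3.1) and finiteness of supports, it is also invariant under $1_{H_0}$.

We return to both cases. Let $I$ be the augmentation ideal of $\mathbb ZH_0$. We show by induction that $M\subseteq I^jB$ for all $j\geq 0$. Assume this for $j$. Both $M$ and $I^{j+1}B$ are $H$-invariant, so it suffices to show that $b_0=1_{H_0}b$ lies in $I^{j+1}B$ for each $b\in M$. In Case I we may replace $b$ by $b_0$. In both cases we then have $b_0=1_Nb$, and the values of $b_0$ sum to zero.

Write a given edge of $T$ as $he$ with $e\in\mathcal E$, taking $h\notin N$ in Case II by (3.2). Then
$$\sum_{n\in N}f(b_0)(nhe)\;nh=h\,\varepsilon_{e,h^{-1}N}(h^{-1}b)\in M\subseteq I^jB.$$
Apply the $N$-equivariant map $B\to C_1$ that sends $a\cdot nh$ to $a\cdot nhe$ and vanishes on the other cosets of $N$. We find that the part of $f(b_0)$ carried by the $N$-orbit of $he$ lies in $I^jC_1$. Summing over the orbits gives $f(b_0)\in I^jC_1$.

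As $H_0$ acts freely, there is an $H_0$-equivariant map $r\colon VT\to H_0$ with $r(v_0)=1$. The map $C_1\to B$ given by $a[v,v']\mapsto a\,r(v')-a\,r(v)$ is $H_0$-equivariant, takes values in $IB$, and sends $f(b_0)$ to $b_0$. Hence $b_0\in I^{j+1}B$, which completes the induction.

Finally, $\bigcap_jI^jB=0$. Indeed, $B$ is a direct sum of $H_0$-modules $(\mathbb Z/p^i\mathbb Z)[H_0]$ with $p$ prime. The free group $H_0$ is residually a finite $p$-group. So a nonzero element of such a module survives in $(\mathbb Z/p^i\mathbb Z)[P]$ for some finite $p$-group $P$, and the augmentation ideal of that ring is nilpotent. Thus $M=0$, a contradiction. Lemma 2.1 finishes the proof. ∎

## 4. Groups $H$ with $A\wr H$ bireversible

In this section $A$ is any nontrivial group, $H$ is infinite, and $G=A\wr H$ has a bireversible action with trivial kernel. Put $\Lambda=\langle G,\theta_x:x\in X\rangle\le\operatorname{Aut}\Gamma(G,Q)$.

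The group $G$ is finitely generated and residually finite, and hence so are $A$ and $H$. By Gruenberg's theorem [Gr], residual finiteness of $A\wr H$ with $H$ infinite forces $A$ to be abelian. Put $B=A[H]$ and let $\pi\colon G\to H$ be the projection. Fix $a\in B$ with support $\{1\}$, so that $gag^{-1}$ has support $\{\pi(g)\}$.

A finite set of finitely supported functions on $H$ that is invariant under an infinite group of left or right translations contains only $0$. So if $\xi\in\mathbb ZH$ annihilates a finite index subgroup of $B$, then $\xi B=0$. It follows that each finite index subgroup of $B$ has centralizer $B$ in $G$, and that each finite index subgroup of $G$ has trivial centralizer in $G$.

**Lemma 4.1.** *An isomorphism $\phi\colon G_1\to G_2$ between finite index subgroups of $G$ maps $B\cap G_1$ onto $B\cap G_2$.*

*Proof.* The group $C=\phi(B\cap G_1)$ is abelian and normal in $G_2$. It equals the centralizer in $G_2$ of each of its finite index subgroups. For $h,h'\in\pi(C)$ and $b\in B\cap G_2$ we have $(h-1)b\in C$, so $(h'-1)(h-1)b=0$. Hence $(h'-1)(h-1)a=0$. If $h,h'\ne1$, evaluation at $1$ gives $h'h=1$.

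Thus $|\pi(C)|\le2$, and $C\cap B$ has finite index in $C$. Its centralizer in $G_2$ is therefore $C$, which gives $B\cap G_2\le C$. Since $C$ is abelian, it follows that $C\le B$. ∎

Put $B_X=B\cap G_X$ and $H_X=H\cap G_X$. The restriction of $\theta_x$ to $G_X$ is an isomorphism onto a finite index subgroup of $G$. By Lemma 4.1, $\theta_x(B_X)\subseteq B$, and $\psi_x=\pi\theta_x\colon H_X\to H$ is an injective homomorphism with image of finite index. Moreover
$$\theta_x(hb)=\psi_x(h)\,\theta_x(b)\qquad(h\in H_X,\ b\in B_X),\tag{4.1}$$
where both sides use the module action of $H$ on $B$.

**Lemma 4.2.** *The group $A$ is finite.*

*Proof.* Let $m=[B:B_X]$. The homomorphism $B\to B/mB=(A/mA)[H]$ induced by $b\mapsto\theta_x(mb)$ vanishes on $B_X$. Its image is finite and, by (4.1), invariant under $\psi_x(H_X)$. So the image is zero, that is, $\theta_x(mB)\subseteq mB$. Proposition 2.2(1) gives $mB=0$. ∎

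Let $Z$ be the normal subgroup of $\Lambda$ formed by the elements that centralize some finite index subgroup of $G$.

**Lemma 4.3.** *The group $E_Z$ is finite.*

*Proof.* Choose a descending cofinal sequence of finite index normal subgroups $G_n$ of $G$. Let $E_n$ be the orbit of $1$ under the centralizer of $G_n$ in $\Lambda$. Since $G_n$ is finitely generated and has trivial centralizer in $G$, Lemma 2.3 shows that $E_n$ is a finite subgroup. The $E_n$ increase to $E_Z$.

Put $D_n=E_n\cap B$. By Lemma 2.3, $qD_nq^{-1}\subseteq B\cap Q^2E_n$ for $q\in Q$. For each $w\in Q^2$ such that $wE_Z$ meets $B$, choose $b_w\in B\cap wE_Z$. For large $n$ we have $B\cap wE_n=b_w+D_n$. Let $\Omega$ be the union of the supports of the $b_w$, and let $Y_n$ be the union of the supports of the elements of $D_n$. These sets are finite, and for large $n$
$$\pi(Q)Y_n\subseteq Y_n\cup\Omega.$$
Consider the connected locally finite graph on $H$ with edges $\{y,sy\}$, $s\in\pi(Q)$. Deleting $\Omega$ leaves finitely many components, and $Y_n\setminus\Omega$ is a union of finite ones. So the $Y_n$ lie in a fixed finite set, and $D=E_Z\cap B$ is finite.

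For $g\in E_Z$, Lemma 2.3 gives $gag^{-1}\in B\cap Q^{|a|}E_Z$. This set is a finite union of cosets of $D$. Hence $\pi(E_Z)$ is finite as well. ∎

Let $\widetilde B$ be the set of $\lambda\in\Lambda$ for which there is a finite index subgroup $G'\le G$ such that $\lambda$ centralizes $B\cap G'$ and $\lambda g\lambda^{-1}\in Bg$ for all $g\in G'$. This is a subgroup containing $B$ and $Z$. It is normal in $\Lambda$ by Lemma 4.1.

**Proposition 4.4.** *There is a finite subgroup $F\le H$ such that the action of $G$ on $H/F$ extends to $\Lambda$. This action preserves the relation $h^{-1}h'\in S$ between cosets $hF$ and $h'F$, where $S=F\pi(Q)F$.*

*Proof.* Let $\lambda\in\widetilde B$, and take the corresponding $G'$ normal in $G$. For $\gamma\in G'$, write $a\gamma a^{-1}=\beta\gamma$ and $\lambda\gamma\lambda^{-1}=\beta'\gamma$, with $\beta\in B\cap G'$ and $\beta'\in B$. Both $a\lambda$ and $\lambda a$ conjugate $\gamma$ to $\beta\beta'\gamma$. So $a\lambda=\lambda az$ for some $z\in Z$. For $g=\lambda(1)$ we obtain
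$$|g^{-1}ag|=d\big(\lambda(1),a\lambda(1)\big)=|a\,z(1)|.$$
By Lemma 4.3 this is bounded independently of $\lambda$. So $F=\pi(E_{\widetilde B})$ is finite, and $E_{\widetilde B}=\pi^{-1}(F)$.

The group $\Lambda$ permutes the $\widetilde B$-orbits, which are the sets $\pi^{-1}(hF)$. Two of them contain equal or adjacent vertices exactly when $h^{-1}h'\in S$. ∎

**Theorem 4.5.** *If $A$ is nontrivial, $H$ is infinite and $A\wr H$ is bireversible, then $A$ is finite abelian and $H$ is piecewise bireversible.*

*Proof.* Only the statement about $H$ remains. Choose a finite index normal subgroup $H'$ of $H$ with $H'\le H_X$ and $H'\cap F=1$. It acts freely on $H/F$, and $\theta_x(hp)=\psi_x(h)\theta_x(p)$ for $h\in H'$ and $p\in H/F$.

For one coset $p$ in each $H'$-orbit, choose a bijection $\vartheta_x\colon p\to\theta_x(p)$. Extend these to $H$ by $\vartheta_x(hz)=\psi_x(h)\vartheta_x(z)$ for $h\in H'$. By Proposition 4.4, $\vartheta_x$ is an automorphism of $\Gamma(H,S)$. It conjugates $h\in H'$ to $\psi_x(h)$, so it is periodic. Proposition 2.2(2) gives a bireversible action of $H$ whose kernel $H_0$ lies in $H'$ and is normalized by every $\vartheta_x$.

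For $b\in B$ and $h\in H'$, the commutator $(h-1)b$ lies in $B_X$. By (4.1), the formula
$$d_{x,b}(\psi_x(h))=\theta_x\big((h-1)b\big)$$
defines a derivation $\psi_x(H')\to B$. It depends additively on $b$, and for $b\in B_X$ its value is $(\psi_x(h)-1)\theta_x(b)$. Apply Lemma 2.6(2) to the finitely many $d_{x,b}$ with $x\in X$ and $b$ in a transversal of $B_X$. We obtain a tree $T_m$ for $\Gamma(H,S)$ such that
$$\theta_x\big((h-1)B\big)\subseteq(\psi_x(h)-1)B$$
whenever $h\in H'$ and $\psi_x(h)$ fixes a point of $T_m$.

Let $\mathcal F$ be the set of elements of $H_0$ that fix a point of $T_m$. Since $\vartheta_x$ acts on $T_m$, we have $\psi_x(\mathcal F)\subseteq\mathcal F$. So $\sum_{h\in\mathcal F}(h-1)B$ is a subgroup of $G_X$ that every $\theta_x$ maps into itself. It is trivial by Proposition 2.2(1). Thus $\mathcal F=\{1\}$, and $H_0$ acts freely on $T_m$. ∎

Combining Theorems 3.4 and 4.5 gives the classification.

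**Corollary 4.6.** *Let $A$ be a nontrivial group and $H$ a finitely generated infinite group.*

1. *If $A$ is finite abelian and not exceptional, then $A\wr H$ is bireversible if and only if $H$ is piecewise bireversible. For one-ended $H$, this holds if and only if $H$ is bireversible.*
2. *If $H$ is virtually free, then $A\wr H$ is bireversible if and only if $A$ is finite abelian.*

## 5. Exceptional abelian groups

Let $A$ be exceptional and let $H=H_1\times H_2$, where $H_1$ and $H_2$ are nonabelian free groups of finite rank. Suppose that $G=A\wr H$ is bireversible, and keep the notation of Section 4. We shall reach a contradiction.

As $H$ is torsion-free, $F=1$. So $\Lambda$ acts on $\Gamma(H,S)$ by periodic automorphisms. In this section $K$ denotes the stabilizer in $\Lambda$ of the vertex $1\in G$.

**Lemma 5.1.** *There is an action $*$ of $\Lambda$ on $B$ by group automorphisms such that $g*b=\pi(g)b$ for $g\in G$, and $\theta_x*b=\theta_x(b)$ for $b\in B_X$. All $K$-orbits of this action are finite.*

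*Proof.* Let $\lambda\in\widetilde B$. The map $g\mapsto\lambda g\lambda^{-1}g^{-1}$ on the corresponding $G'$ factors through a derivation $\pi(G')\to B$. A finitely generated one-ended group $P$ has $H^1(P,A[P])=0$ [DD, Section IV.6]. So this derivation is inner, and $\lambda\in BZ$.

Thus $\widetilde B/Z\cong B$, and we let $*$ be the conjugation action on this quotient. For $k\in K$ we have $k(b)=(kbk^{-1})(1)\in(k*b)E_Z$ and $|k(b)|=|b|$. Now apply Lemma 4.3. ∎

**Lemma 5.2.** *There is a subgroup $\Lambda^+\ge G$ of index at most two in $\Lambda$ with the following property. For $i=1,2$, it acts on a tree $T^i$ on which $H_i$ acts freely, and there is a $\Lambda^+$-equivariant map $\nu_i\colon H\to VT^i$ factoring through the projection to $H_i$.*

*Proof.* Let $L$ be the image of $\Lambda$ in $\operatorname{Aut}\Gamma(H,S)$. In a finite index subgroup of $H$, the elements with nonabelian centralizer are those lying in $H_1\cup H_2$. Hence the elements of $L$ that commensurate each factor form a subgroup $L^+$ of index at most two. Let $\Lambda^+$ be its preimage.

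Let $L_i$ be the normal subgroup of $L^+$ formed by the elements centralizing a finite index subgroup of $H_i$. Then $H_2\le L_1$ and $H_1\le L_2$. By Lemma 2.3, the orbits of the centralizer in $L$ of a finite index normal subgroup of $H$ are the cosets of a finite subgroup of $H$. So this centralizer is trivial, and $L_1\cap L_2=1$. Consequently $L_1$ centralizes all of $H_1$.

By Lemma 2.3 again, $E_{L_1}\cap H_1$ is finite, and so $E_{L_1}=H_2$. Thus $L^+$ permutes the cosets of $H_2$ and acts on the quotient Cayley graph of $H_1$. Theorem 2.4 and Lemma 2.6(1) provide $T^1$ and $\nu_1$. The other factor is treated in the same way. ∎

Let $2m$ be the exponent of $A$. By Lemma 3.1, $mA$ has order two. So the $\Lambda$-invariant subgroup $V=mB$ can be identified with the group algebra $\mathbb F_2[H]$, with basis $\{\delta_h:h\in H\}$. The next proof uses an extremal point argument of the kind found in the geometric proof [HA] of Cohn's theorem on free group algebras.

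**Proposition 5.3.** *Under $*$, the group $\Lambda^+$ permutes the basis $\{\delta_h\}$.*

*Proof.* Put $K^+=K\cap\Lambda^+$. Using the action of $\Lambda^+$ on $H$, define for $v\in V$
$$Y(v)=\{\lambda(1):\lambda\in\Lambda^+,\ (\lambda^{-1}*v)(1)\ne0\}\subseteq H.$$
Then $Y(\lambda*v)=\lambda Y(v)$. We have $\Lambda^+=GK^+$, and $B$ acts trivially on both $V$ and $H$. So $h\in Y(v)$ if and only if $(k*(h^{-1}v))(1)\ne0$ for some $k\in K^+$.

For $k\in K^+$ and $h\in H$, write $kh=gk'$ with $g\in G$ and $k'\in K^+$. Then $k*\delta_h=\pi(g)(k'*\delta_1)$, and $\pi(g)$ has the same $S$-length as $h$. Since $K*\delta_1$ is finite, $(k*\delta_h)(1)=0$ for $h$ outside a finite set independent of $k$. Hence the functionals $v\mapsto(k*v)(1)$ are the functionals $v\mapsto(vw)(1)$, with $w$ ranging over a nonempty finite set $W\subseteq V\setminus\{0\}$. Therefore
$$Y(v)=\bigcup_{w\in W}\operatorname{supp}(vw).\tag{5.1}$$

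For $v\ne0$, let $\Delta_i(v)$ be the diameter of $\nu_i(Y(v))$. This function is $\Lambda^+$-invariant. We claim that $\Delta_1(v)>\Delta_1(\delta_1)$ if $\operatorname{supp}v$ meets more than one coset of $H_2$.

Write $v=\sum_jh_jv_j$, with distinct $h_j\in H_1$ and nonzero $v_j\in\mathbb F_2[H_2]$. Let $U=\nu_1(Y(\delta_1))$ have diameter $2r$ and center $c$, so that $U$ lies within distance $r$ of $c$. The ring $\mathbb F_2[H_2]$ has no zero divisors, so (5.1) gives $\nu_1(Y(h_jv_j))=h_jU$. The centers $c_j=h_jc$ are distinct because the action is free.

Number the centers so that $d(c_1,c_2)$ is maximal. Then all $c_j$ with $j\ne1$ lie in one direction from $c_1$. As $c_1$ is the midpoint of a diameter of $h_1U$, there is $y_1\in h_1U$ with $d(y_1,c_j)=r+d(c_1,c_j)$ for every $j$. Thus $y_1\notin h_jU$ for $j\ne1$. No cancellation occurs over $y_1$ in (5.1), and so $y_1\in\nu_1(Y(v))$. Choosing $y_2$ in the same way gives
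$$\Delta_1(v)\ge d(y_1,y_2)=2r+d(c_1,c_2)>2r.$$
This proves the claim.

By the claim and its analogue for $\Delta_2$, the basis elements are exactly the nonzero $v$ with $\Delta_i(v)=\Delta_i(\delta_1)$ for $i=1,2$. This set is $\Lambda^+$-invariant. ∎

**Theorem 5.4.** *If $A$ is exceptional and $H_1,H_2$ are nonabelian free groups of finite rank, then $A\wr(H_1\times H_2)$ is not bireversible.*

*Proof.* Suppose it is. The group $K^+$ permutes the basis of $V$ with finite orbits. The orbit sums show that its fixed space $V_0$ is infinite. The group $K$ acts on $V_0$ through a quotient of order at most two. Hence $\bigcap_{k\in K}k*(V_0\cap B_X)$ has finite index in $V_0$ and is nonzero. By Lemma 5.1, it is a subgroup of $G_X$ that every $\theta_x$ maps into itself. This contradicts Proposition 2.2(1). ∎

**Corollary 5.5.** *For a nontrivial finite abelian group $A$, the class of bireversible groups is closed under $H\mapsto A\wr H$ if and only if $A$ is not exceptional.*

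*Proof.* The Aleshin automaton is bireversible and generates the free group of rank three [VV]. A direct product of two bireversible groups is bireversible: take the disjoint union of the alphabets, and let each factor fix the letters $x$ of the other, with $h|_x=h$. Now apply Theorems 3.4 and 5.4. ∎

## 6. Examples

**Example 6.1.** For the rings used in [SkS] and bireversible $H$, there is a small explicit automaton. Let $R$ be a finite commutative ring with two units whose difference is a unit. Their quotient $u$ is a unit, and so is $u-1$. Let $H$ have a faithful bireversible action with alphabet $X$ and generating set $S$. Let $g=(b,h)\in R^+\wr H$ act on the alphabet $\big(X\times(X\sqcup\{\ast\})\big)\sqcup R$ by
$$(x,y)g=(xh,y),\qquad g|_{(x,y)}=\Big(\sum_zu^{[xz=y]}\,b(z)\;z|_x,\ h|_x\Big),$$
$$cg=c+\sum_zb(z),\qquad g|_c=g\qquad(c\in R).$$
Here $[xz=y]$ is $1$ if $xz=y$ and $0$ otherwise. Conditions (B1)–(B3) hold with the state set $S\cup R$.

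To see that the action is faithful, let $b\in B$ act trivially. For $w=x_1\cdots x_n$, the element $b$ adds $\sum_zu^{m(z)}b(z)$ to the last letter of $(x_1,y_1)\cdots(x_n,y_n)c$. Here $m(z)$ counts the places where $wz$ agrees with $y=y_1\cdots y_n$. Fix $y\in X^n$ and take the alternating sum over all ways of replacing some $y_i$ by $\ast$. This gives
$$(u-1)^n\sum_{z:\,wz=y}b(z)=0.$$
By (B2) and faithfulness of the action of $H$, any word can be extended so as to separate two given elements of $H$. So some $w$ has distinct images under the elements of $\operatorname{supp}b$, and $b=0$. A normal subgroup meeting $B$ trivially is trivial, so the action is faithful.

**Example 6.2.** Exceptional groups can occur over groups that are not virtually free. Suppose $H$ has a faithful bireversible action and a finite subgroup $F\ne1$ with $\theta_x(F)\subseteq F$ for all $x$. We show that $A\wr H$ has the same property for every nontrivial finite abelian group $A$.

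Choose $\ell$ so that $F$ is faithful on $X^\ell$, and let $N$ be the kernel of the action on $X^{\ell+1}$. If all iterated states $h|_w$ lie in $NF$, then $h\in F$. Indeed, write $h|_w\in Nf_w$ with $f_w\in F$. Then $f_w|_x$ and $f_{wx}$ agree on $X^\ell$, so they are equal, and hence $h=f_\varnothing$.

Generate $A\wr H$ by the pairs $(b,s)$ with $s\in S$ and $\operatorname{supp}b\subseteq F\cup sF$. The maps $\theta_x$ permute the cosets $hF$, so the $\hat\theta_x$ are periodic automorphisms. So are the maps $D_u$, for $u\in\operatorname{Aut}A[F]$, that apply $nun^{-1}$ to each block $A[nF]$ with $n\in N$ and fix the other blocks. Apply Proposition 2.2(2) with $G'$ the kernel of $A\wr H\to A\wr(H/N)$.

Suppose the resulting kernel contains some $b\in B\setminus\{0\}$. Choose $b$ meeting as few cosets of $F$ as possible, and translate it so that it meets $F$. Since $b\in G'$ and $N\cap F=1$, it meets a second coset. After applying a product of the $\theta_x$, we may assume that this coset lies outside $NF$. The group $A[F]$ is not exceptional by Lemma 3.1, so some $u$ moves $1_Fb$. Then $D_u(b)-b$ is a nonzero element of the kernel meeting fewer cosets, a contradiction.

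So the action is faithful. The automorphisms used permute the left cosets of $A[F]$, so by (2.1) this finite subgroup is closed under taking states.

Likewise, the automorphisms of Section 3 permute the left cosets of $A$, because singletons are closed. By induction,
$$A_k\wr\big(\cdots\wr(A_2\wr(A_1\wr H))\big)$$
is bireversible for all nontrivial finite abelian groups $A_i$ and every finitely generated virtually free group $H$.

**Example 6.3.** The fundamental groups of closed orientable hyperbolic surfaces and the group $\mathrm{SL}_3(\mathbb Z)$ are one-ended, and they are not bireversible by [F2]. By Theorem 4.5, no wreath product $A\wr H$ with $A\ne1$ over one of them is bireversible. In contrast, $\mathbb Z/3\mathbb Z\wr H$ is bireversible for each of the bireversible groups $H$ with property (T) constructed in [GM].
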